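\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\Oo}{\mathcal O}
\newcommand{\ve}{\varepsilon}
\newcommand{\zA}{z_{\mathrm{ADM}}}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cc}{cc}

\title{Vacuum initial data sets without a center of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the decay at which asymptotically Schwarzschildean, maximal solutions of the vacuum constraint equations on $\R^3$ cease to have a center of mass. At the critical order $g=g_m+\Oo(r^{-2})$, we construct solutions whose ADM-, CMC-, and STCMC-centers all accumulate on an arbitrarily prescribed compact connected set. No center of mass which is a limit of continuous functionals can repair this divergence, although a center given by an iterated limit exists. If the critical order is relaxed by any unbounded factor, then no measurable, translation covariant center of mass exists at all. The decay we assume for the second fundamental form is sharp as well.
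\end{abstract}
\maketitle

\section{Introduction and general remarks}\label{intro}

In general relativity, a gravitating system far away from all others is described by an asymptotically flat initial data set $(M^3,g,K)$. Its total mass is a geometric invariant. Its total center is more elusive: there are several definitions, and each is known to converge only under additional assumptions. This paper asks whether a better definition could do without such assumptions. We work in a very favorable setting, namely with smooth data on $\R^3$ which are \emph{maximal} and \emph{vacuum},
\begin{equation}\label{constraints}
\tr_gK=0,\qquad \dv_gK=0,\qquad \Scal_g=|K|_g^2,
\end{equation}
and which approach the Riemannian Schwarzschild metric $g_m$ of mass $m>0$.

\subsection{Notions of center of mass}
The \emph{ADM-center of mass} is a limit of flux integrals due to Regge and Teitelboim \cite{RT} and Beig and \'O~Murchadha \cite{BO}. Huisken and Yau \cite{HY} use the foliation near infinity by spheres of constant mean curvature; the limit of the Euclidean centers of its leaves is the \emph{CMC-center of mass}. Cederbaum and Sakovich \cite{CS} replace the mean curvature by the spacetime mean curvature and obtain the \emph{STCMC-center of mass}. All three converge and agree under the parity conditions of \cite{RT}. We refer to Cederbaum and Metzger \cite{CM} for a recent survey.

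\subsection{Known divergent examples}
Cederbaum and Nerz \cite{CN} showed that the ADM- and CMC-centers can diverge at the \emph{critical order} $g=g_m+\Oo(r^{-2})$. Their vacuum example is a bounded graph in the Schwarzschild spacetime, and they observe that such a graph cannot be maximal. Its divergence is removed by a change of definition, as its STCMC-center converges \cite[Sec.~9]{CS}. Chen, Huang, Wang, and Yau \cite{CHWY} found further anomalies on graphs in the Minkowski and Schwarzschild spacetimes. Chan and Tam \cite{CT} gave divergent examples of critical order on $\R^3$ with non-negative scalar curvature, without imposing the vacuum equations. The earlier vacuum examples of Huang \cite{Huang}, which build on \cite{BO}, deviate from $g_m$ already at the order $r^{-1}$. Each of these results concerns particular definitions of the center.

\subsection{Systems with divergent center of mass}
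We consider solutions of \eqref{constraints} with
\[
g=g_m+\Oo\bigl(\omega(r)\,r^{-2}\bigr),\qquad K=\Oo\bigl(\kappa(r)\,r^{-2}\bigr),
\]
where $\omega$ is non-decreasing and $\kappa$ is non-increasing. The ADM-center converges unless
\begin{equation}\label{div}
\int_1^\infty\kappa(r)^2\,\frac{dr}{r}=\infty,
\end{equation}
see Proposition~\ref{sub}. Assume \eqref{div} and let $\omega\equiv1$. For every non-empty compact connected set $\Lambda\subset\R^3$, we construct a solution whose ADM-, CMC-, and STCMC-centers accumulate exactly on $\Lambda$ (Theorem~\ref{critical}). No other sets can occur for the ADM-center. Given countably many further formulas for the center, each a limit of continuous functionals, we can arrange that all of them accumulate at every point of $\Lambda$ too. Thus no correction term and no averaging of the flux integrals restores convergence.

The divergence persists in every asymptotically Schwarzschildean chart and, for the two foliations, in every harmonic chart. Cederbaum and Graf \cite[Sec.~7]{CG} ask for a geometric class of charts in which the STCMC-center always converges. Our examples rule out these two candidates. They do not rule out charts which follow the leaves.

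\subsection{Systems without a center of mass}
Any center of mass should depend only on the data near infinity, and should move by $a$ when these are translated by $a$. At the critical order, there is a measurable center with these properties, namely the circumcenter of the set $\Lambda$ (Proposition~\ref{circ}). Our main result, Theorem~\ref{main}, says that this is exactly as far as one can go:
\begin{quote}
If \eqref{div} holds and $\omega$ is unbounded, however slowly it grows, then there is a probability measure on the solutions with respect to which \emph{every} measurable center of mass is almost surely undefined.
\end{quote}
This makes precise the expectation in \cite{CN} that the divergence is not a defect of specific definitions.

\subsection{Methods}
We join two Schwarzschild regions with different centers across a vacuum shell, and iterate. The gluing follows the scheme of Corvino \cite{Corvino} and uses the solution operator of Mao, Oh, and Tao \cite{MOT}. The idea of changing charges through the quadratic terms of the constraints in a shell appears in work of Huang, Schoen, and Wang \cite{HSW}, and in the obstruction-free gluing of Czimek and Rodnianski \cite{CR} and of \cite{MOT}. The estimate in \cite[Thm~1.7]{MOT} would only give a deviation of order $r^{-1}$ in our situation, and no maximality. We therefore let $K$ carry all the energy of the shell. The non-existence proof is an argument of Vitali type based on Kolmogorov's zero-one law. Ergodicity was used before by Panagiotopoulos, Sparling, and Christodoulou \cite{PSC} to exclude Borel observables which distinguish all spacetimes.

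\smallskip
\textbf{Structure of the paper.} Section~\ref{notation} fixes the decay classes and says what we mean by a center of mass. Section~\ref{newton} explains the mechanism in Newtonian gravity, and Section~\ref{general} contains the existence results. We construct one shell in Section~\ref{shells} and assemble the shells in Section~\ref{paths}. The critical order is treated in Section~\ref{divergent} and the main theorem in Section~\ref{none}. Table~\ref{table} summarizes the results.

\section{Notation and decay classes}\label{notation}

Let $r:=|x|$, let $\delta$ be the Euclidean metric, and set
\[
g_{M,z}:=\Bigl(1+\frac{M}{2|x-z|}\Bigr)^4\delta,\qquad g_M:=g_{M,0}.
\]
We fix $m>0$ throughout; constants may depend on $m$. We write $f=\Oo_k(\beta(r))$ if $|\partial^lf|\le C_l\,r^{-l}\beta(r)$ for large $r$ and $l\le k$. Here $\partial^lf$ is the full tensor of partial derivatives of order $l$, with its Euclidean norm. A chart near infinity is \emph{asymptotically Schwarzschildean} if $g=g_M+\Oo_2(r^{-1-\ve})$ in this chart for some $M$ and some $\ve\in(0,1)$.

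\begin{definition}[Decay classes]
Let $\omega\colon[0,\infty)\to[1,\infty)$ be non-decreasing with $\omega=\Oo(r^{1-\ve})$ for some $\ve\in(0,1)$, and let $\kappa\colon[0,\infty)\to(0,1]$ be non-increasing. Then $\V(\omega,\kappa)$ is the set of smooth solutions $\I=(g,K)$ of \eqref{constraints} on $\R^3$ with
\[
g=g_m+\Oo_\infty(\omega r^{-2}),\qquad K=\Oo_\infty(\kappa r^{-2}).
\]
It carries the topology of smooth convergence on compact sets.
\end{definition}

All these data are complete and have ADM-mass $m$. The critical order corresponds to $\omega\equiv1$.

\begin{definition}[Center of mass]\label{com}
A \emph{center of mass} on a set $D\subseteq\V(\omega,\kappa)$ is a map $Z\colon D\to\R^3$ such that
\[
\I'(x)=\I(x-a)\ \text{ for all large }|x|\quad\Longrightarrow\quad Z(\I')=Z(\I)+a
\]
for all $\I,\I'\in D$ and $a\in\R^3$. It is \emph{measurable} if $D$ is a Borel set and $Z$ is a Borel map.
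\end{definition}

We require nothing concerning rotations, boosts, or time evolution. Recall that Borel maps are stable under pointwise limits, upper and lower limits, and restriction to the set where a limit exists.

\begin{definition}[Limit formula]
A \emph{limit formula} is a sequence of continuous maps $Z_n\colon\V(1,\kappa)\to\R^3$ such that $Z_n(\I)\to z$ whenever $\I=(g_{m,z},0)$ outside a compact set.
\end{definition}

The ADM flux integrals over the spheres of radius $n$ form a limit formula. So do their averages over the radius, and so do these integrals with the correction term of \cite{CS} added.

\section{Moving the center in Newtonian gravity}\label{newton}

This section only serves as motivation. Take a body of mass $M(1-|a|/R)$ centered at the origin, where $0<|a|\ll R$. Add a cloud of mass $M|a|/R$, spread over a ball of radius $R/2$ about $Ra/|a|$. The new system has mass $M$ and center $a$, and the density of the cloud is of order $|a|R^{-4}$. Repeating this at the radii $4^kR$ moves the center along any path with bounded steps, while the total mass stays finite and the density decays like $r^{-4}$.

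By \eqref{constraints}, $|K|^2/16\pi$ can play the role of this density, so that a step $a$ requires $|K|^2\sim|a|R^{-4}$. Condition \eqref{div} then says that the center can travel an infinite distance, and $\omega(r)$ bounds how far from the origin it may be at the radius $r$.

\section{The center of mass in general relativity}\label{general}

For a symmetric tensor field $h$, let $Lh:=\partial_i\partial_jh_{ij}-\Delta h_{ii}$ be the linearized scalar curvature at $\delta$. With $\nu:=x/r$, set
\[
\mathcal C_\rho(h)_i:=\frac1{16\pi m}\int_{r=\rho}\bigl[x_i(\partial_jh_{jk}-\partial_kh_{jj})\nu_k-h_{ik}\nu_k+h_{jj}\nu_i\bigr]\,dA .
\]
The ADM-center is the limit of $\zA(\rho):=\mathcal C_\rho(g)$ as $\rho\to\infty$, if this exists. The divergence theorem gives
\begin{equation}\label{flux}
\mathcal C_{\rho'}(h)-\mathcal C_\rho(h)=\frac1{16\pi m}\int_{\rho<r<\rho'}x\,Lh\,dV .
\end{equation}
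We will also use that
\begin{equation}\label{facts}
\begin{gathered}
\mathcal C_\rho(g_m)=0,\qquad \mathcal C_\rho(g_{m,z})=z+\Oo(\rho^{-1}),\qquad\mathcal C_\rho(\partial_i\xi_j+\partial_j\xi_i)=0,\\
|\mathcal C_\rho(h)|\le C\sup\nolimits_{r=\rho}\bigl(r^2|h|+r^3|\partial h|\bigr),
\end{gathered}
\end{equation}
locally uniformly in $z$ and for every vector field $\xi$. The first identity holds by parity. The second follows from $g_{m,z}-g_m=2m\,r^{-3}(z\cdot x)\,\delta+\Oo_1(r^{-3})$. For the third, extend $\xi$ smoothly to the ball and apply the divergence theorem, using $L(\partial_i\xi_j+\partial_j\xi_i)=0$.

\begin{lemma}[Change of chart]\label{charts}
Let $g=g_m+\Oo_2(r^{-1-\ve})$ in a chart $x$, and let $y$ be another asymptotically Schwarzschildean chart. After decreasing $\ve$ if necessary, there are $Q\in O(3)$ and $a\in\R^3$ with
\[
y=Qx+a+\Oo_2(r^{-\ve}),\qquad \zA^y(\rho)=Q\zA^x(\rho)+a+\Oo(\rho^{-\ve}).
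\]
\end{lemma}

\begin{proof}
Let $\ve$ be valid for both charts and fix $\tau\in(\max\{\ve,\frac12\},1)$. Both charts are asymptotically flat of order $\tau$, and $\Scal_g$ is integrable. By \cite[Sec.~3,\,4]{Bartnik}, the masses agree and, after an orthogonal transformation, $y=x+\xi$ with $\xi=\Oo_1(r^{1-\tau})$. The Christoffel symbols in the two charts are related by
\[
\partial_i\partial_j\xi^k=\Gamma^l_{ij}(x)\,\partial_ly^k-\tilde\Gamma^k_{pq}(y)\,\partial_iy^p\partial_jy^q .
\]
Up to $\Oo(r^{-2-\ve})$, both $\Gamma$ and $\tilde\Gamma$ equal the symbols of $g_m$, which are $\Oo_1(r^{-2})$. Hence $\partial^2\xi=\Oo(r^{-2-\ve})$. Integration from infinity gives $\partial\xi=\Oo(r^{-1-\ve})$, and then $\xi=a+\Oo_2(r^{-\ve})$.

Write $g=g_m+B$. In the chart $x+a$, the metric has components $g_{m,a}+B+\Oo_1(r^{-2-\ve})$, so $\zA$ changes by $a+\Oo(\rho^{-\ve})$ according to \eqref{facts}. We may thus assume $a=0$. Then the components $\tilde g_{ij}$ in the chart $y$ satisfy
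\[
g_{ij}(x)=\tilde g_{ij}(x)+\partial_i\xi_j+\partial_j\xi_i+\Oo_1(r^{-2-\ve}),
\]
and \eqref{facts} finishes the proof.
\end{proof}

The next statement follows from the known relation between $\zA$ and $\int x\Scal_g$, see \cite{CW} and \cite[Thm~1]{CT}. We include it to show that \eqref{div} is needed.

\begin{proposition}\label{sub}
If \eqref{div} fails, then the ADM-center converges for all $\I\in\V(\omega,\kappa)$ and is a center of mass.
\end{proposition}

\begin{proof}
We have $B:=g-g_m=\Oo_2(r^{-1-\ve})$ and $\Scal_{g_m}=0$. Therefore
\[
LB=\Scal_g+\Oo(r^{-4-\ve})=\Oo(\kappa^2r^{-4})+\Oo(r^{-4-\ve}),
\]
and $x\,LB$ is integrable. Convergence follows from \eqref{flux} and covariance from Lemma~\ref{charts}.
\end{proof}

For a non-empty compact set $A\subset\R^3$, let $\cc(A)$ be the center of the smallest closed ball containing $A$. This point commutes with Euclidean motions and is continuous for the Hausdorff distance.

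\begin{proposition}[A center of mass at the critical order]\label{circ}
For $\I\in\V(1,\kappa)$, the set $\Lambda(\I)$ of accumulation points of $\zA(\rho)$ as $\rho\to\infty$ is non-empty, compact, and connected. The map $Z^*(\I):=\cc(\Lambda(\I))$ is a measurable center of mass on $\V(1,\kappa)$. It is an iterated limit of continuous maps and agrees with the ADM-center whenever that converges.
\end{proposition}

\begin{proof}
By \eqref{facts}, $\zA$ is a bounded continuous curve. So $\Lambda(\I)$ is the decreasing intersection of the compact connected sets $\overline{\zA([n,\infty))}$, and
\[
Z^*(\I)=\lim_{n\to\infty}\lim_{l\to\infty}\cc\bigl(\zA([n,l])\bigr).
\]
The expression on the right is continuous in $\I$ for fixed $n$ and $l$. Covariance follows from Lemma~\ref{charts}.
\end{proof}

Finally, we recall the foliations. A surface $\Sigma$ with mean curvature $H$ has spacetime mean curvature $\sqrt{H^2-(\tr_\Sigma K)^2}$. By \cite{CS}, asymptotically Euclidean data with non-zero energy are foliated near infinity by spheres on which this quantity is constant, with one leaf for each small value. Large leaves are unique in an a priori class of asymptotically centered spheres. Applied to $(g,0)$, this yields the CMC-foliation of \cite{HY,Nerz}. We need only the following special case of uniqueness.
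\begin{itemize}
\item[(U)] Let $\I\in\V(1,\kappa)$ and $C>0$. If $\rho$ is large and $|z|+\rho\|v\|_{C^2(\Sp^2)}\le C$, then a surface $\{z+\rho(1+v(\nu))\nu:\nu\in\Sp^2\}$ of constant mean curvature, or of constant spacetime mean curvature, is a leaf of the respective foliation.
\end{itemize}
The \emph{Euclidean center} of a leaf is the mean of $x$ with respect to its Euclidean area.

\section{Vacuum shells between Schwarzschild regions}\label{shells}

We now carry out the step of Section~\ref{newton} in vacuum.

\begin{proposition}[Shells]\label{shell}
There are constants $\eta\in(0,\frac14)$ and $C_l$ with the following property. For $M,R>0$ and $a\in\R^3$ with $M,|a|\le\eta R$, there is a smooth solution of \eqref{constraints} on $\R^3\setminus\{0\}$ such that
\[
(g,K)=\begin{cases}(g_{M(1-|a|/R)},\,0)&\text{for }r\le R,\\ (g_{M,a},\,0)&\text{for }r\ge2R,\end{cases}
\]
and such that, for $R\le r\le2R$ and all $l\ge0$,
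\begin{equation}\label{shellest}
|\partial^l(g-g_M)|\le C_l\,M|a|\,R^{-2-l},\qquad|\partial^lK|\le C_l\sqrt{M|a|}\,R^{-2-l}.
\end{equation}
For fixed $R$, the solution depends continuously on $(M,a)$ in $C^\infty_{\mathrm{loc}}$.
\end{proposition}

The proof occupies this section. The equations and estimates are invariant under $(g(x),K(x))\mapsto(g(Rx),RK(Rx))$, so we take $R=1$. We first assume $a=be$, where $e:=(0,0,1)$ and $0\le b\le\eta$. Let $\Omega:=\{1<r<2\}$. We call a tensor field \emph{invariant} if it is preserved by the group $O(2)$ of orthogonal maps fixing $e$.

\subsection{The momentum constraint}
We use the classical twist potential ansatz, see e.g.\ \cite{Dain}. Away from the axis, an invariant metric has the form $g=\gamma+X^2d\phi^2$, where $\gamma$ and $X$ live on the meridian half plane. For an invariant function $\psi$ with compact support in $\Omega$ away from the axis, set
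\[
K[g,\psi]:=X^{-1}\bigl({*_\gamma}d\psi\otimes d\phi+d\phi\otimes{*_\gamma}d\psi\bigr).
\]
Identifying vectors and covectors by $g$, this is $Y\otimes\xi+\xi\otimes Y$ with the Killing field $\xi=\partial_\phi$ and $Y=X^{-3}{*_\gamma}d\psi$. We have $Y\perp\xi$ and $\nabla_\xi Y=\nabla_Y\xi=Y(\ln X)\,\xi$. Hence $K=K[g,\psi]$ is trace-free and satisfies
\[
\dv_gK=\bigl(\dv_gY+2Y(\ln X)\bigr)\xi=X^{-3}\dv_\gamma(X^3Y)\,\xi=0,\qquad |K|_g^2=2X^{-4}|d\psi|_g^2 .
\]

Fix such a function $\psi_+\not\equiv0$ supported in $\{x_3>1\}$, and let $\psi_-$ be its mirror image in the plane $\{x_3=0\}$. Put $f_\pm[g]:=2X^{-4}|d\psi_\pm|^2_g$, which is a smooth function of $x$ and $g(x)$, and $f_\pm:=f_\pm[\delta]$. After multiplying $\psi_\pm$ by a constant,
\[
\int f_\pm\,dV=16\pi,\qquad\int x_3f_\pm\,dV=\pm16\pi c\qquad\text{with }c>1 .
\]
The supports of $\psi_\pm$ are disjoint. So for constants $\tau,\lambda_\pm\ge0$, the pair consisting of $g$ and
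\begin{equation}\label{Kdef}
K:=K\bigl[g,\sqrt{\tau\lambda_+}\,\psi_++\sqrt{\tau\lambda_-}\,\psi_-\bigr]
\end{equation}
solves \eqref{constraints} if and only if
\begin{equation}\label{ham}
\Scal_g=\tau\bigl(\lambda_+f_+[g]+\lambda_-f_-[g]\bigr).
\end{equation}

\subsection{The linear problem}
By \cite[Lemma~2.2]{MOT}, there is a linear operator $S$ from $C_c^\infty(\Omega)$ to symmetric tensor fields with compact support in $\Omega$ such that $\partial_i\partial_j(Sf)_{ij}=f$ whenever $f$ is $L^2$-orthogonal to $1,x_1,x_2,x_3$, and such that
\begin{equation}\label{S}
\|Sf\|_{H^{s+2}}+\|[S,\partial_j]f\|_{H^{s+2}}\le C_s\|f\|_{H^s}\qquad\text{for all }s .
\end{equation}
For invariant $F\in C_c^\infty(\Omega)$, define
\[
\lambda_\pm(F):=-\frac1{32\pi}\int\Bigl(1\pm\frac{x_3}c\Bigr)F\,dV,\qquad\hat F:=F+\lambda_+(F)f_++\lambda_-(F)f_- .
\]
Then $\hat F$ is orthogonal to $1$ and $x_3$ by construction, and to $x_1$ and $x_2$ by invariance. Let $h(F)$ be the average of $S\hat F-\frac12(\tr_\delta S\hat F)\,\delta$ over $O(2)$. It is invariant, has compact support in $\Omega$, and satisfies
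\begin{equation}\label{lin}
Lh(F)=\hat F,\qquad\|h(F)\|_{H^{s+2}}\le C_s\|F\|_{H^s}\quad(s\ge0).
\end{equation}
Moreover, there is a constant $C_*$ \emph{independent of $s$} with
\begin{equation}\label{tame}
\|\partial^{s+2}h(F)\|_{L^2}\le C_*\|\partial^sF\|_{L^2}+C_s\|F\|_{H^{s-1}}\qquad(s\ge1).
\end{equation}
Indeed, for a string $J$ of $s$ indices, $\partial_JS\hat F-S\partial_J\hat F$ is a sum of terms $\partial_{J'}[\partial_j,S]\partial_{J''}\hat F$ with $|J'|+|J''|=s-1$. By \eqref{S}, these are bounded in $H^2$ by $C_s\|\hat F\|_{H^{s-1}}$, while $\|S\partial_J\hat F\|_{H^2}\le C\|\partial_J\hat F\|_{L^2}$. Now sum the squares over $J$. Every Sobolev norm of $\hat F-F$ is controlled by $\|F\|_{L^2}$, and averaging does not increase the rotation invariant norm on the left of \eqref{tame}.

\subsection{The Hamiltonian constraint}
Let $0\le M,b\le\eta$ and $\tau:=Mb$. The conformal factors of the two Schwarzschild metrics differ by
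\[
\frac M{2|x-be|}-\frac{M(1-b)}{2r}=\tau w_b,\qquad w_b:=\frac1{2r}+\frac12\int_0^1\frac{(x-tbe)\cdot e}{|x-tbe|^3}\,dt .
\]
On $\{r>\frac12\}$, the function $w_b$ is harmonic and smooth in $(x,b)$. Fix a smooth radial function $\chi$ with $\chi=0$ for $r\le\frac54$ and $\chi=1$ for $r\ge\frac74$. We make the ansatz
\[
u:=1+\frac{M(1-b)}{2r}+\tau\chi w_b,\qquad g:=u^4\delta+\tau h,\qquad h:=h(F),\qquad\lambda_\pm:=\lambda_\pm(F).
\]
Outside $\Omega$, this is the required metric. The difference of the two sides of \eqref{ham} is $\tau\Phi(F)$, where
\[
\Phi(F):=-8u^{-5}\Delta(\chi w_b)+\int_0^1D\Scal\big|_{u^4\delta+t\tau h}(h)\,dt-\lambda_+f_+[g]-\lambda_-f_-[g].
\]
If $F\in C_c^\infty(\Omega)$ is invariant, then so is $\Phi(F)$. For $M=b=0$, \eqref{lin} gives
\[
\Phi(F)=F-F_0,\qquad F_0:=8\Delta(\chi w_0),\qquad w_0=\frac1{2r}+\frac{x_3}{2r^3}.
\]
By Green's formula, $\int F_0\,dV=\int x_3F_0\,dV=-16\pi$. Hence
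\begin{equation}\label{pos}
\lambda_\pm(F_0)=\tfrac12\bigl(1\pm c^{-1}\bigr)>0 .
\end{equation}

Let $\mathcal F$ be the closure in $H^2$ of the invariant functions in $C_c^\infty(\Omega)$, and let $T(F):=F-\Phi(F)$. Recall that $H^2(\Omega)$ is a Banach algebra embedded in $C^0(\overline\Omega)$, and that $h(F)\in H^4$ for $F\in\mathcal F$. So for small $\eta$, $T$ is a smooth $\mathcal F$-valued function of $(F,M,b)$ on $\{\|F-F_0\|_{H^2}\le1\}\times[0,\eta]^2$, with bounded first and second derivatives. As $T\equiv F_0$ for $M=b=0$, we obtain
\[
\|T(F)-F_0\|_{H^2}+\|D_FT\|\le C\eta .
\]
For small $\eta$, $T$ is therefore a contraction of this ball. Its fixed point $F$ depends continuously on $(M,b)$ and solves $\Phi(F)=0$. It has $\lambda_\pm(F)>0$ by \eqref{pos}.

\subsection{Regularity and conclusion}
The iterates $F_{n+1}:=T(F_n)$ lie in $C_c^\infty(\Omega)$ and converge to $F$ in $H^2$. We claim that they are bounded in every $H^s$, uniformly in $n$, $M$, and $b$. The scalar curvature has the form $A(g)\cdot\partial^2g$ plus terms of lower order, with $A(\delta)\cdot\partial^2h=Lh$. By \eqref{lin}, for every $F$ in the ball,
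\[
T(F)=\bigl(A(\delta)-A(g)\bigr)\cdot\partial^2h+N(x,h,\partial h,\lambda_\pm,M,b)
\]
with a smooth function $N$, and $|A(\delta)-A(g)|\le C\eta$ on $\Omega$.

Suppose that the claim holds for some $s\ge2$. Then $h(F_n)$ is bounded in $H^{s+2}$, so $N$ is bounded in $H^{s+1}(\Omega)$, and $\partial(A(g))$ and $\partial^2h$ are bounded in the algebra $H^s(\Omega)$. Differentiating $s+1$ times and using \eqref{tame}, we find
\[
\|\partial^{s+1}F_{n+1}\|_{L^2}\le C\eta\,\|\partial^{s+3}h(F_n)\|_{L^2}+C_s\le CC_*\eta\,\|\partial^{s+1}F_n\|_{L^2}+C_s',
\]
where $C$ does not depend on $s$. We choose $\eta$ such that $CC_*\eta\le\frac12$. The claim then follows for $s+1$, and by induction for all $s$.

Thus $h(F)$ is smooth on $\R^3$, vanishes outside $\Omega$, and is uniformly bounded in every $C^l$. By interpolation, it depends continuously on $(M,b)$ in every $C^l$. With $K$ as in \eqref{Kdef}, we obtain a solution of \eqref{constraints} with $g-g_M=\Oo(\tau)$ and $K=\Oo(\sqrt\tau)$ in $C^l(\overline\Omega)$. This is \eqref{shellest}.

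For general $a$, apply a rotation taking $|a|e$ to $a$. The result does not depend on the choice of rotation, as $g$ and $K$ are preserved by the rotations about $e$. This gives continuity at $a\ne0$, and continuity at $a=0$ follows from \eqref{shellest}. Proposition~\ref{shell} is proved.\qed

\section{Systems with a prescribed path of centers}\label{paths}

From now on we assume \eqref{div}. By Corvino \cite{Corvino}, there is a smooth scalar flat metric on $\R^3$ which is a Schwarzschild metric of positive mass outside a compact set. After a translation and a scaling, we obtain such a metric $\hat g$ with $\hat g=g_1$ for $r\ge\rho_0$. Set
\[
R_k:=4^kR_0,\qquad R_0:=\max\{100,\ 1/\eta,\ m/\eta,\ 2m\rho_0\}.
\]
The numbers $c_k:=\kappa(R_{k+1})^2$ have a divergent sum, by \eqref{div} and the monotonicity of $\kappa$. By the Abel--Dini theorem, $d_k:=c_k/(c_0+\dots+c_k)$ satisfies
\begin{equation}\label{steps}
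0<d_k\le1,\qquad d_k=o\bigl(\kappa(R_{k+1})^2\bigr),\qquad\sum_kd_k=\infty .
\end{equation}
In particular, $\theta_k:=\sup_{j\ge k-1}d_j\to0$.

A \emph{path} is a sequence $\mathbf z=(z_k)_{k\ge0}$ in $\R^3$ with $z_0=0$ and $|z_{k+1}-z_k|\le d_k$. We give the set of paths the product topology. Note that $|z_k|\le k\le R_k/100$. To a path we assign the masses
\[
m_k:=m\prod_{j\ge k}\Bigl(1-\frac{|z_{j+1}-z_j|}{R_j}\Bigr).
\]
They are continuous in $\mathbf z$ and satisfy $m/2\le m_k\le m$ and $m-m_k\le2m\theta_k/R_k$.

We define data $\I_{\mathbf z}=(g,K)$ on $\R^3$ as follows. On $B_{R_0}(0)$, let $g_{ij}(x):=\hat g_{ij}(x/m_0)$ and $K:=0$. On
\[
U_k:=B_{R_{k+1}}(z_{k+1})\setminus B_{R_k}(z_k),
\]
use the shell of Proposition~\ref{shell} with $(M,a,R)=(m_{k+1},z_{k+1}-z_k,R_k)$, translated by $z_k$. It equals $(g_{m_k,z_k},0)$ for $|x-z_k|\le R_k$ and $(g_{m_{k+1},z_{k+1}},0)$ for $|x-z_k|\ge2R_k$. Consecutive pieces therefore agree on an annulus of the form $\{\frac34R_k\le|x-z_k|\le R_k\}$, and they fit together smoothly.

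For $k\ge1$, the annulus $W_k:=\{R_k/2\le|x-z_k|\le2R_{k+1}\}$ meets only $U_{k-1}$, $U_k$, and $U_{k+1}$. The masses involved differ from $m$ by $\Oo(\theta_k/R_k)$, and the centers differ from $z_k$ by $\Oo(\theta_k)$. With \eqref{shellest}, this gives
\begin{equation}\label{local}
|\partial^l(g-g_{m,z_k})|\le C_l\,\theta_k\,r^{-2-l},\qquad|\partial^lK|\le C_l\sqrt{\theta_k}\,r^{-2-l}\qquad\text{on }W_k .
\end{equation}
Consequently,
\begin{equation}\label{global}
|\partial^l(g-g_m)|\le C_l(1+|z_k|)\,r^{-2-l}\qquad\text{for }R_k\le r\le R_{k+1}.
\end{equation}
In $U_k$, the tensor $K$ is supported where $r\le R_{k+1}$, and $|\partial^lK|\le C_l\sqrt{d_k}\,r^{-2-l}$ there. So \eqref{steps} yields
\begin{equation}\label{Kglobal}
|\partial^lK|=o(\kappa r^{-2-l}).
\end{equation}
All these estimates are uniform in $\mathbf z$. Since $m_k$ and the data on $U_k$ involve only the $z_j$ with $j\ge k$, we have shown the following.

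\begin{proposition}\label{family}
Each $\I_{\mathbf z}$ is a smooth solution of \eqref{constraints} on $\R^3$, and $\mathbf z\mapsto\I_{\mathbf z}$ is continuous in $C^\infty_{\mathrm{loc}}$. Moreover:
\begin{enumerate}
\item[(a)] If $|z_k|=\Oo(\omega(R_k))$, then $\I_{\mathbf z}\in\V(\omega,\kappa)$.
\item[(b)] If $z_k'=z_k+a$ for all large $k$, then $\I_{\mathbf z'}(x)=\I_{\mathbf z}(x-a)$ for all large $|x|$.
\item[(c)] If $z_k=p$ for all large $k$, then $\I_{\mathbf z}=(g_{m,p},0)$ outside a compact set.
\end{enumerate}
\end{proposition}

\section{Divergent examples of critical order}\label{divergent}

We first check that the three centers follow the path. For $\rho\ge R_1$, let $k=k(\rho)$ be determined by $R_k\le\rho<R_{k+1}$.

\begin{lemma}\label{follow}
Let $\mathbf z$ be a bounded path. Then $\I_{\mathbf z}$ has $\zA(\rho)=z_k+o(1)$ as $\rho\to\infty$. The large leaves of its CMC-foliation and of its STCMC-foliation are of the form
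\begin{equation}\label{leaves}
\{z_k+\rho(1+v_\rho(\nu))\nu:\nu\in\Sp^2\},\qquad\rho\|v_\rho\|_{C^2}\to0 .
\end{equation}
In particular, their Euclidean centers are $z_k+o(1)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{facts} and \eqref{local}. For the second, translate by $-z_k$, scale by $1/\rho$, and set $\mu:=m/\rho$. By \eqref{local}, the new data satisfy $g-g_\mu=\Oo(\theta_k\rho^{-2})$ and $K=\Oo(\sqrt{\theta_k}\,\rho^{-1})$ in every $C^l(\{\frac12\le r\le2\})$.

For $v$ near $0$ in $C^{2,1/2}(\Sp^2)$, let $\mathcal H(v)\in C^{0,1/2}(\Sp^2)$ be the mean curvature, or the spacetime mean curvature, of $\{r=1+v\}$. Let $H_\mu(v)$ be the mean curvature of the same surface in $g_\mu$. The map $\mathcal H-H_\mu$ and its derivative are $\Oo(\theta_k\rho^{-2})$, because $K$ enters quadratically. The second derivative of $H_\mu$ is uniformly bounded. In $g_\mu$, the sphere $\{r=t\}$ has mean curvature
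\[
\mathfrak h(t)=\frac2t\Bigl(1-\frac\mu{2t}\Bigr)\Bigl(1+\frac\mu{2t}\Bigr)^{-3},
\]
and the linearization of $H_\mu$ at $0$ is
\[
\mathcal L=-\bigl(1+\tfrac\mu2\bigr)^{-2}\Delta_{\Sp^2}+\mathfrak h'(1)=\bigl(1+\tfrac\mu2\bigr)^{-2}\bigl(-\Delta_{\Sp^2}-2+6\mu+\Oo(\mu^2)\bigr).
\]
The last error term is a constant. Splitting off the spherical harmonics of degree one shows that $\|\mathcal L^{-1}\|\le C\rho$.

Consider the map $v\mapsto v-\mathcal L^{-1}(\mathcal H(v)-\mathfrak h(1))$ on the ball $\|v\|\le\sqrt{\theta_k}/\rho$. Its value at $0$ has norm at most $C\theta_k/\rho$, and its derivative has norm at most $C\sqrt{\theta_k}$. For large $k$, it is a contraction of the ball and has a fixed point $v_\rho$. Scaling back, we obtain a surface \eqref{leaves} with constant (spacetime) mean curvature $\frac2\rho(1-\frac m{2\rho})(1+\frac m{2\rho})^{-3}$. It is a leaf by (U). All small values of the curvature occur, so these are all large leaves.
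\end{proof}

\begin{theorem}[Divergence at the critical order]\label{critical}
Assume \eqref{div}. Let $\Lambda\subset\R^3$ be non-empty, compact, and connected, and let $(Z^i_n)_n$, $i\in\mathbb N$, be limit formulas. Then there is $\I\in\V(1,\kappa)$ with the following properties.
\begin{enumerate}
\item[(i)] The set of accumulation points of $\zA(\rho)$ is $\Lambda$. The same holds for the Euclidean centers of the CMC-leaves and of the STCMC-leaves.
\item[(ii)] Up to a Euclidean motion of $\Lambda$, statement \textup{(i)} holds in every asymptotically Schwarzschildean chart. For the two foliations, it also holds in every asymptotically flat chart which is harmonic near infinity.
\item[(iii)] For each $i$, the sequence $(Z^i_n(\I))_n$ accumulates at every point of $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Any two points of $\Lambda$ are joined by a finite chain in $\Lambda$ with arbitrarily short steps. Running through finer and finer finite nets of $\Lambda$ along such chains, we find points $p_j\in\Lambda$ with $|p_{j+1}-p_j|\to0$ which accumulate at every point of $\Lambda$. Fix a closed ball containing $0$ and $\Lambda$. On the paths in this ball, $\mathbf z\mapsto\I_{\mathbf z}$ is a continuous map into $\V(1,\kappa)$.

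We construct $\mathbf z$ inductively. Set $p_0:=0$ and $n_0:=0$, and suppose that a finite initial part ending at $p_{j-1}$ has been chosen. Continue along the straight segment to $p_j$. This takes finitely many steps by \eqref{steps}. Let $\mathbf z^j$ be the path which then stays at $p_j$ forever. By Proposition~\ref{family}(c), there is $n_j>n_{j-1}$ with
\begin{equation}\label{close}
|Z^i_{n_j}(\I_{\mathbf z^j})-p_j|<1/j\qquad\text{for all }i\le j .
\end{equation}
By continuity, \eqref{close} remains true for every path in the ball which agrees with $\mathbf z^j$ up to a sufficiently large index. We let $\mathbf z$ rest at $p_j$ up to that index, and for at least one step. This completes the inductive step.

Let $\I:=\I_{\mathbf z}$. It satisfies \eqref{close} for every $j$, which proves (iii). The set of accumulation points of $\mathbf z$ is $\Lambda$, so (i) follows from Lemma~\ref{follow}. The first part of (ii) follows from Lemma~\ref{charts} and \eqref{leaves}.

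For the second part, let $u:=1+\frac m{2r}$. The functions $x_i/u$ are $g_m$-harmonic, so $\Delta_g(x_i/u)=\Oo_\infty(r^{-3})$. By the weighted elliptic theory of \cite[Sec.~2,\,3]{Bartnik}, $\Delta_g$ is an isomorphism between the spaces on $\R^3$ of orders $r^{-1/2}$ and $r^{-5/2}$, and entire $g$-harmonic functions of sublinear growth are constant. The first fact provides a harmonic chart
\[
y=\frac xu+\Oo_1(r^{-1/2})=x-\frac m2\,\frac xr+\Oo_1(r^{-1/2}).
\]
After an orthogonal transformation, any other asymptotically flat harmonic chart differs from $y$ by harmonic functions of sublinear growth near infinity. Cutting these off and using both facts, we see that they are constant up to $\Oo_1(r^{-1/2})$. In the chart $y$, the leaves \eqref{leaves} are parametrized by $z_k+(\rho-\frac m2)\nu+o(1)$, with error measured in $C^1(\Sp^2)$. Their Euclidean centers are again $z_k+o(1)$.
\end{proof}

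\begin{corollary}\label{nolimit}
If \eqref{div} holds, then no center of mass on $\V(1,\kappa)$ is a pointwise limit of a sequence of continuous maps.
\end{corollary}

\begin{proof}
Suppose that $Z=\lim Z_n$ is one, and let $\mathbf 0$ be the constant path. By Definition~\ref{com}, $Z_n-Z(\I_{\mathbf 0})$ is a limit formula which converges everywhere. This contradicts Theorem~\ref{critical}(iii) with $\Lambda$ a segment.
\end{proof}

So the iterated limit in Proposition~\ref{circ} cannot be replaced by a single one.

\section{Systems without a center of mass}\label{none}

Beyond the critical order, the path may leave every bounded set. We choose it at random, in such a way that a shift of the whole tail cannot be detected.

\begin{theorem}[Non-existence of the center of mass]\label{main}
Assume that \eqref{div} holds and that $\omega$ is unbounded. Then there is a Borel probability measure $\mathbb P$ on $\V(\omega,\kappa)$, carried by a compact set, such that every measurable center of mass $Z\colon D\to\R^3$ has
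\[
\mathbb P(D)=0 .
\]
In particular, there is no measurable center of mass on $\V(\omega,\kappa)$, and for any countable collection of measurable centers there are data on which none of them is defined.
\end{theorem}

\begin{proof}
By \eqref{steps} and the assumption on $\omega$, there are indices $0=k_0<k_1<\dots$ with
\[
\sigma_j:=\sum_{k_{j-1}\le k<k_j}d_k\ge2^j,\qquad\omega(R_{k_j})\ge4^j\qquad(j\ge1).
\]
Let $\mathcal Q:=\prod_{j\ge1}\{1,\dots,2^j\}$, equipped with the product $P$ of the uniform probability measures. For $q\in\mathcal Q$, put $q_0:=0$ and define $\mathbf z(q)$ by $z_0:=0$ and
\[
z_{k+1}-z_k:=\frac{d_k}{\sigma_j}\,(q_j-q_{j-1})\,e\qquad\text{for }k_{j-1}\le k<k_j .
\]
This is a path, since $|q_j-q_{j-1}|\le2^j$, and it has $z_{k_j}=q_je$. For $j\ge1$ and $k_j\le k\le k_{j+1}$,
\begin{equation}\label{growth}
|z_k|\le2^{j+1}\le2^{1-j}\omega(R_k).
\end{equation}
By Proposition~\ref{family}, $\Psi(q):=\I_{\mathbf z(q)}$ is a continuous map from the compact space $\mathcal Q$ to $\V(\omega,\kappa)$. We set $\mathbb P:=\Psi_*P$.

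Suppose that $Z\colon D\to\R^3$ is a measurable center of mass with $\mathbb P(D)>0$. Then there is an open ball $B\subset\R^3$ of diameter $1$ such that the Borel set $G:=\Psi^{-1}(Z^{-1}(B))$ has $P(G)>0$. Let $G^*$ be the set of sequences which agree with some element of $G$ for all large $j$. It is Borel, being the union of the images of $G$ under the countably many maps which permute the values of finitely many coordinates. It is also a tail event containing $G$. Kolmogorov's zero-one law gives $P(G^*)=1$.

The set $E:=\{q\in\mathcal Q:q_j<2^j\text{ for all }j\}$ has
\[
P(E)=\prod_{j\ge1}(1-2^{-j})>0 .
\]
The shift $q\mapsto(q_j+1)_j$ is a measure preserving bijection from $E$ onto its image in $\mathcal Q$. So for almost every $q\in E$, both $q$ and its shift lie in $G^*$. Hence there are $q',q''\in G$ with $q_j''=q_j'+1$ for all large $j$.

The corresponding paths satisfy $z_k''=z_k'+e$ for all large $k$. By Proposition~\ref{family}(b) and Definition~\ref{com},
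\[
Z(\Psi(q''))=Z(\Psi(q'))+e .
\]
This is impossible, as both values lie in $B$.
\end{proof}

\begin{remark}[Choice of topology]
By \eqref{global}, \eqref{Kglobal}, and \eqref{growth}, the data $\Psi(q)$ satisfy $\partial^l(g-g_m)=o(\omega r^{-2-l})$ and $\partial^lK=o(\kappa r^{-2-l})$ uniformly in $q$. So $\Psi$ is also continuous for the finer topology given by the weighted supremum norms which define $\V(\omega,\kappa)$. Theorem~\ref{main} thus holds for centers which are Borel in that topology, too.
\end{remark}

\begin{remark}[Measurability is needed]
Call two data sets equivalent if they are translates of each other near infinity. The translation vector is unique: a metric which is periodic near infinity and tends to $\delta$ equals $\delta$ on the far part of a half space, contradicting $m>0$. With the axiom of choice, we may pick one element of each class and declare its center to be $0$. This defines a center of mass on $\V(\omega,\kappa)$, which cannot be measurable under the assumptions of Theorem~\ref{main}.
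\end{remark}

\begin{remark}[Larger classes]
A center defined on a larger class of data restricts to $\V(\omega,\kappa)$. Hence there is no measurable center of mass for all asymptotically flat vacuum data of positive mass, nor for all those which are asymptotically Schwarzschildean of a given order less than $2$. Since $\Scal_g=|K|^2\ge0$ in our examples, the same holds for complete Riemannian metrics of non-negative scalar curvature. Finally, choosing $\kappa\equiv1$ and $\omega=\ln\ln r$ for large $r$ shows how little room there is beyond the critical order.
\end{remark}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|p{5.7cm}|p{2.1cm}}
$\int^\infty\kappa^2\,\frac{dr}r$ & $\omega$ & center of mass on $\V(\omega,\kappa)$ & see\\\hline\hline
finite & any & the ADM-center converges & Prop.~\ref{sub}\\\hline
infinite & bounded & the ADM-, CMC-, and STCMC-centers can accumulate on any compact connected set; no center is a single limit of continuous maps, but one is an iterated limit & Thm~\ref{critical}, Cor.~\ref{nolimit}, Prop.~\ref{circ}\\\hline
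infinite & unbounded & no measurable center exists & Thm~\ref{main}
\end{tabular}
\medskip
\caption{Maximal vacuum data on $\R^3$ with $g=g_m+\Oo(\omega r^{-2})$ and $K=\Oo(\kappa r^{-2})$.}\label{table}
\end{table}

\end{document}
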